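\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Vion}{V_{\mathrm{ion}}}
\newcommand{\rmD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Global Convergence with a Few Additional Orbitals]{Global Convergence to Electronic Ground States\\ with a Few Additional Orbitals}
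\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Direct minimization over $N$ orthonormal orbitals can end in a local minimum that is not the ground state, even for the reduced Hartree-Fock model of an insulator. We prove that all such minima of this model disappear if a few additional orbitals with variable occupation are admitted. An explicit spectral condition gives a sufficient number, namely $O(1)$ for insulators and $O(\sqrt N)$ for metals as the system grows. The condition is the same for the continuous problem and its Galerkin discretizations. We then apply the energy-adaptive Riemannian gradient method on an enlarged Stiefel manifold and show that it converges to a ground state from almost every initial guess, with an explicit linear rate for insulators. Positivity, weak interaction and non-degeneracy are not assumed. The absence of spurious minima extends to Kohn-Sham models whose local exchange is dominated by the gap.
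\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}
Ground states of the Gross-Pitaevskii and Kohn-Sham models minimize an energy over $N$-tuples of $L^2$-orthonormal functions. For the Gross-Pitaevskii model, where $N=1$, Henning and Peterseim~\cite{HenP20} proved that gradient descent in an energy-adaptive metric converges globally to the ground state. Their proof identifies the limit by its sign. Altmann, Peterseim, and Stykel~\cite{AltPS22} carried the method over to the infinite-dimensional Stiefel manifold and found it competitive for Kohn-Sham computations. For $N>1$, however, the orbitals change sign, and the convergence result of~\cite{AltPS22} presupposes iterates near the ground state and a Polyak-{\L}ojasiewicz inequality. This raises the question of whether an orbital method of this type can be guaranteed to find the ground state of several electrons.

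The available theory gives local convergence near non-degenerate minimizers~\cite{CanKL21} and global convergence of the self-consistent field iteration under a large uniform gap~\cite{LiuWWUY15}. For a splitting method, convergence from every initial guess to some critical point of the discrete Kohn-Sham energy was shown recently~\cite{LiZ26}. A natural test case for stronger statements is the {\em reduced Hartree-Fock model}, i.e., the Kohn-Sham model without exchange-correlation. Its energy is convex in the density matrix and can be minimized by the optimal damping algorithm~\cite{Can01}, at the price of an eigenvalue problem in each step and iterates of uncontrolled rank. Orbital methods fix the rank and thereby lose convexity. In practice, one often works with $M>N$ orbitals and variable occupations~\cite{MarVP97}. Kim, Mauri, and Galli~\cite{KimMG95} observed, for a functional of localized orbitals, that additional orbitals remove local minima. We are not aware of a theorem that says how many orbitals are enough. The analysis of spectral parametrizations in~\cite{CarG25} uses as many orbitals as basis functions.

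Related questions have been studied for the Burer-Monteiro factorization of semidefinite programs. There, rank-deficient second-order critical points are optimal, and the remaining ones are excluded by counting constraints~\cite{BouVB20} or by condition numbers and dual certificates~\cite{Zha22,RakW24,McR25}. We borrow this dichotomy and the idea of comparing with a dual certificate. The results themselves do not cover the present problem, which is infinite-dimensional, is not strongly convex, and includes the Pauli constraint.

In this paper, we answer both questions for the reduced Hartree-Fock model in three dimensions. To describe the result, consider a bounded domain and a bounded ionic potential. Let $\eps_j^*$ be the eigenvalues of the ground-state Hamiltonian, $\mu^*$ the Fermi level, and $p_F$ the maximal local Fermi momentum. Suppose that, in atomic units,
\[
  \sum_{j=N+1}^M(\eps_j^*-\mu^*)>p_F+8 .
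\]
Then every local minimizer among the states with $M$ orbitals is a ground state (Theorem~\ref{th:landscape}). Moreover, the energy-adaptive method with $M$ orbitals converges to a ground state from almost every initial guess (Theorem~\ref{th:conv}). The condition can always be met by increasing $M$, and its right-hand side involves neither $N$ nor the volume. In particular, $M-N>(p_F+8)/g$ suffices for an insulator with gap $g$. A step of the method costs $M$ linear solves and needs no knowledge of $\mu^*$.

Section~\ref{sect:model} fixes the setting. The landscape theorem is proved in Section~\ref{sect:landscape}, where second-order optimality is combined with a size-independent bound on exchange integrals. Section~\ref{sect:method} introduces the iteration and proves its convergence. The main difficulty there is that the particle-number constraint becomes singular at integer occupations. In Section~\ref{sect:examples}, we show that the formulation with $N$ orbitals does have spurious minima for insulators and that no fixed number of additional orbitals works for all models. We also extend the landscape theorem to Kohn-Sham models with local exchange.

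%=====================================================================
\section{Energy Minimization Problem with Additional Orbitals}\label{sect:model}
We first describe the model and then state the condition on the number of orbitals. As in~\cite{AltPS22}, orbitals are real-valued and spin is omitted.

\subsection{Spaces and the Coulomb form}
We treat two settings at once. In the Dirichlet setting, $\Omega\subset\R^3$ is a bounded domain, $V$ is a closed subspace of $H_0^1(\Omega)$, and $w(r)=1/|r|$. In the periodic setting, $\Omega$ is a flat three-dimensional torus, $V$ is a closed subspace of $H^1(\Omega)$, and $w$ is the periodic Coulomb kernel with mean zero. Galerkin spaces are thus included. Let $H$ be the closure of $V$ in $L^2(\Omega)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|\cdot\|_V$ for the $H^1$-norm, also for tuples of functions. For tuples, $u\cdot v=\sum_iu_iv_i$.

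The Coulomb form $D(\rho,\rho')=\int_\Omega(w*\rho)\rho'\dd r$ is positive semidefinite. Hardy's inequality provides $C_w>0$ with $\|w(\cdot-r)v\|\le C_w\|v\|_V$ for all $r$. Hence,
\begin{equation}\label{eq:hardy}
  \|(w*\rho)v\|\le C_w\|\rho\|_{L^1}\|v\|_V,\qquad
  D(u\cdot v,u\cdot v)\le C_w\|u\|^2\|v\|\,\|v\|_V .
\end{equation}
We also fix $\kappa$ and $p_0$ such that
\begin{equation}\label{eq:kappa}
  \int_{\R^3}|w(r)|\,\frac{e^{-p|r|}}{4\pi|r|}\dd r\le\frac\kappa p\qquad\text{for all }p>p_0 .
\end{equation}
In the Dirichlet setting, $\kappa=1$ and $p_0=0$. On a torus of diameter $L$, we take $p_0=1/L$. Since $w$ is bounded apart from its Coulomb singularities, \eqref{eq:kappa} holds with some $\kappa$. By scaling, $\kappa$ depends only on the shape of the torus.

\subsection{Density matrices and ground states}
Fix integers $1\le N\le M<\dim V$ and $\Vion\in L^{3/2}(\Omega)$, which allows point nuclei. By a {\em Hamiltonian} we mean a semibounded self-adjoint operator on $H$ with form domain $V$. Differential operators are defined by their forms on $V$. Let
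\[
  \cK=\{\gamma:\ 0\le\gamma\le1,\ \tr\gamma=N,\ \tr(-\Delta\gamma)<\infty\},\qquad
  \cK_M=\{\gamma\in\cK:\ \operatorname{rank}\gamma\le M\},
\]
where $\gamma$ is a self-adjoint operator on $H$. An element $\gamma=\sum_if_i\,v_i\otimes v_i$ has orthonormal orbitals $v_i$, occupations $f_i$, and density $\rho_\gamma=\sum_if_iv_i^2$. The set $\cK_N$ consists of projectors and is the quotient of the Stiefel manifold $\St(N,V)$ of $L^2$-orthonormal $N$-tuples by the orthogonal group. Local minimality refers to the norm $\|(1-\Delta)^{1/2}\gamma(1-\Delta)^{1/2}\|_1$, where $\|\cdot\|_1$ is the trace norm.

The energy and its mean-field Hamiltonian are
\[
  \cE(\gamma)=\tr\big((-\tfrac12\Delta+\Vion)\gamma\big)+\tfrac12D(\rho_\gamma,\rho_\gamma),\qquad
  \cH_\gamma=-\tfrac12\Delta+\Vion+w*\rho_\gamma .
\]
They satisfy
\begin{equation}\label{eq:taylor}
  \cE(\gamma')=\cE(\gamma)+\tr\big(\cH_\gamma(\gamma'-\gamma)\big)+\tfrac12D(\rho_{\gamma'}-\rho_\gamma,\rho_{\gamma'}-\rho_\gamma).
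\end{equation}
We call $\gamma\in\cK$ an {\em Aufbau state} for a Hamiltonian $\cH$ if it minimizes $\tr(\cH\,\cdot)$ on $\cK$. Equivalently, $\mathbf 1(\cH<\mu)\le\gamma\le\mathbf 1(\cH\le\mu)$ for some $\mu$. A {\em ground state} is a minimizer of $\cE$ on $\cK$. It exists by the compactness of $V\subset H$. By~\eqref{eq:taylor}, $\gamma$ is a ground state if and only if it is an Aufbau state for $\cH_\gamma$, and all ground states have the same Hamiltonian $\cH^*$.

Let $\eps_1^*\le\eps_2^*\le\dots$ be the eigenvalues of $\cH^*$. If the gap $g=\eps_{N+1}^*-\eps_N^*$ is positive, we speak of an insulator. The ground state is then unique and a projector, so it also solves the usual problem on $\St(N,V)$. In general, we fix $\mu^*\in[\eps_N^*,\eps_{N+1}^*]$ and constants $\alpha>0$, $p_F>p_0$ with
\begin{equation}\label{eq:pF}
  \cH^*-\mu^*\ge\alpha\,(-\Delta-p_F^2).
\end{equation}
Such constants always exist. If the total potential $V^*$ in $\cH^*$ is bounded below, one can take $\alpha=\frac12$ and any $p_F>p_0$ with $\frac12p_F^2\ge\sup(\mu^*-V^*)$.

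\begin{assumption}[Number of orbitals]\label{ass:M}
The integer $M$ satisfies
\begin{equation}\label{eq:band}
  \sum_{j=N+1}^M(\eps_j^*-\mu^*)>X:=\kappa\,p_F+\frac{4\kappa^2}{\alpha}.
\end{equation}
\end{assumption}

\begin{remark}[Dependence on the system size]
Consider growing systems whose total potentials stay bounded below relative to the Fermi level, on arbitrary domains or on tori of a fixed shape. Then $X$ stays bounded. For insulators, choose $\mu^*=\eps_N^*$. Then \eqref{eq:band} holds if $M-N>X/g$. For metals, suppose that $\eps^*_{N+j}-\mu^*\ge cN^{-1/2}$ for some $j=O(\sqrt N)$, which expresses a bounded density of states per electron at this energy scale. Then $M-N=j+\lceil X\sqrt N/c\rceil=O(\sqrt N)$ suffices.
\end{remark}

%=====================================================================
\section{Geometry of the Energy Landscape}\label{sect:landscape}
We isolate a few necessary conditions for local minimality and show that only ground states satisfy them. The same conditions will govern the limits of the iteration in Section~\ref{sect:method}.

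\subsection{Stable states}
\begin{definition}
A state $\gamma\in\cK_M$ is {\em stable} for a Hamiltonian $\cH$ if there are $\mu\in\R$ and a spectral decomposition $\gamma=\sum_{i=1}^mf_i\,v_i\otimes v_i$ with $f_i>0$ such that the following holds.
\begin{itemize}
\item[(S1)] $\cH v_i=\eps_iv_i$ with $\eps_i\le\mu$, and $\eps_i=\mu$ whenever $f_i<1$.
\item[(S2)] Let $\eps$ be the lowest eigenvalue of $\cH$ on $\ker\gamma$, with normalized eigenfunction $u$. Either $\eps\ge\mu$, or $m=M$ and
\[
  \eps_i-\eps\le2f_i\,D(uv_i,uv_i)\qquad\text{for }i=1,\dots,M .
\]
\end{itemize}
\end{definition}
If $\eps\ge\mu$, then $\gamma$ is an Aufbau state for $\cH$. The second inequality in (S2) is the classical test by a rotation of two orbitals, cf.~\cite[Th.~B]{Man26}.

\begin{lemma}\label{lem:stable}
Every local minimizer $\gamma$ of $\cE$ on $\cK_M$ is stable for $\cH_\gamma$.
\end{lemma}
\begin{proof}
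For $v\in V$, let $K=v\otimes v_i-v_i\otimes v$. Stationarity along $e^{sK}\gamma e^{-sK}$ gives
\[
  f_i\langle\cH_\gamma v_i,v\rangle=\sum_lf_l\,(v,v_l)\langle\cH_\gamma v_l,v_i\rangle .
\]
Thus, $\cH_\gamma$ preserves the range of $\gamma$ and commutes with $\gamma$, and the $v_i$ can be chosen as eigenfunctions. Put $\mu=\max_i\eps_i$. If $f_i<1$, moving occupation from the highest orbital to $v_i$ shows that $\eps_i=\mu$. If $m<M$, moving it to $u$ is admissible as well and shows that $\eps\ge\mu$. Finally, replacing $v_i$ by $v_i\cos s+u\sin s$ changes the energy by
\[
  s^2f_i\big(\eps-\eps_i+2f_iD(uv_i,uv_i)\big)+O(s^3),
\]
according to~\eqref{eq:taylor}. This proves (S2).
\end{proof}

\subsection{A bound for exchange integrals}
A single exchange integral $D(uv_i,uv_i)$ may be large enough to stabilize a wrong occupation. Their sum, however, is bounded independently of the number of orbitals and of $u$.

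\begin{lemma}\label{lem:exchange}
Let $v_1,\dots,v_l\in V$ be orthonormal and let $p>p_0$ satisfy $\|\nabla v\|\le p\|v\|$ on their span. Then
\[
  \sum_{i=1}^lD(uv_i,uv_i)\le2\kappa p\qquad\text{for all }u\in V\text{ with }\|u\|=1 .
\]
\end{lemma}
\begin{proof}
Let $G=(-\Delta+p^2)^{-1}$ on all of $L^2(\R^3)$ or $L^2$ of the torus, respectively, and let $\Pi$ project onto the span of the $v_i$. For complex-valued $f$, we have
\[
  \|\Pi f\|^2\le\|G^{1/2}f\|\,\|G^{-1/2}\Pi f\|\le\sqrt2\,p\,\|G^{1/2}f\|\,\|\Pi f\| .
\]
Write $w(r)=\int e^{\mathrm iq\cdot r}\dd\nu(q)$ with a positive measure $\nu$, and let $\pi_u$ be the probability measure given by the squared modulus of the Fourier transform of $u$. Then
\[
  \sum_iD(uv_i,uv_i)=\int\|\Pi(ue^{\mathrm iq\cdot r})\|^2\dd\nu(q)
  \le2p^2\iint\frac{\mathrm d\nu(q)}{|q+k|^2+p^2}\dd\pi_u(k).
\]
By the convolution theorem, the inner integral equals $\int_{\R^3}w(r)e^{\mathrm ik\cdot r}e^{-p|r|}(4\pi|r|)^{-1}\dd r$. This is at most $\kappa/p$ by~\eqref{eq:kappa}.
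\end{proof}

\subsection{Absence of spurious local minima}
The next proposition is the central estimate. We state it for general Hamiltonians in view of Section~\ref{sect:KS}.

\begin{proposition}\label{prop:compare}
Let $\gamma^*$ be an Aufbau state for a Hamiltonian $\cH^*$ which satisfies \eqref{eq:pF} and~\eqref{eq:band} with some $\mu^*\in[\eps_N^*,\eps_{N+1}^*]$. Let $\gamma\in\cK_M$ be stable for a Hamiltonian $\cH$, and suppose that
\begin{equation}\label{eq:monotone}
  \tr\big(\cH(\gamma-\gamma^*)\big)\ge\tr\big(\cH^*(\gamma-\gamma^*)\big).
\end{equation}
Then $\gamma$ is an Aufbau state for $\cH$.
\end{proposition}
\begin{proof}
Assume that $\delta:=\mu-\eps>0$. Then $m=M$. With $d_i=\mu-\eps_i$ and $k_i=2D(uv_i,uv_i)$, stability means
\begin{equation}\label{eq:di}
  d_i\ge0,\qquad f_id_i=d_i,\qquad\delta-d_i\le f_ik_i .
\end{equation}
Define $\lambda=\eps_M^*-\mu^*>0$ and
\[
  T=(\cH^*-\mu^*)_+,\qquad B=(1-T/\lambda)_+,\qquad
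  s_i=\langle Tv_i,v_i\rangle,\qquad\beta_i=1-(Bv_i,v_i).
\]
By the spectral theorem,
\begin{equation}\label{eq:B}
  \gamma^*\le B,\qquad0\le\lambda\beta_i\le\min\{\lambda,s_i\},\qquad
  \lambda(M-\tr B)=\sum_{j=N+1}^M(\eps_j^*-\mu^*).
\end{equation}

Let $\Pi$ project onto the range of $\gamma$. Since $\cH-\mu\ge-\delta$ on $\ker\gamma$, we get
\begin{align*}
  \tr\big((\cH-\mu)(\gamma-\gamma^*)\big)
  &\le-\sum_id_i\big(1-(\gamma^*v_i,v_i)\big)+\delta\tr\big((1-\Pi)\gamma^*\big)\\
  &\le-\sum_id_i\beta_i+\delta\Big(\tr B-M+\sum_i\beta_i\Big).
\end{align*}
On the other hand, $\gamma-\gamma^*$ has trace zero. By~\eqref{eq:monotone}, the left-hand side is therefore at least
\[
  \tr\big((\cH^*-\mu^*)(\gamma-\gamma^*)\big)
  =\tr(T\gamma)+\tr\big((\mu^*-\cH^*)_+(1-\gamma)\big)\ge\sum_if_is_i .
\]
Together, these estimates give
\begin{equation}\label{eq:key}
  \delta\,(M-\tr B)\le\sum_{i=1}^M\big((\delta-d_i)\beta_i-f_is_i\big).
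\end{equation}

Let $I$ be the set of indices with a positive summand. It is not empty. For $i\in I$, \eqref{eq:di} yields $0<\delta-d_i\le\min\{\delta,f_ik_i\}$, so the summand is at most $\delta(\beta_i-s_i/k_i)$. In particular, $s_i<k_i$. Moreover, \eqref{eq:B} implies
\[
  \lambda\Big(\beta_i-\frac{s_i}{k_i}\Big)\le\lambda\beta_i-\frac{(\lambda\beta_i)^2}{k_i}\le\frac{k_i}4 .
\]
Multiplying \eqref{eq:key} by $\lambda/\delta$, we arrive at
\begin{equation}\label{eq:key2}
  \sum_{j=N+1}^M(\eps_j^*-\mu^*)\le\frac14\sum_{i\in I}k_i .
\end{equation}

Put $s=\sum_{i\in I}s_i$ and $p=(p_F^2+s/\alpha)^{1/2}$. A normalized $v$ in the span of the $v_i$, $i\in I$, satisfies $\langle Tv,v\rangle\le s$, and hence $\|\nabla v\|\le p$ by~\eqref{eq:pF}. Lemma~\ref{lem:exchange} gives
\[
  s<\sum_{i\in I}k_i\le4\kappa p .
\]
Thus, $p^2\le p_F^2+4\kappa p/\alpha$, which implies $p\le p_F+4\kappa/\alpha$. The right-hand side of~\eqref{eq:key2} is therefore at most $\kappa p\le X$. This contradicts~\eqref{eq:band}.
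\end{proof}

\begin{theorem}\label{th:landscape}
Under Assumption~\ref{ass:M}, every $\gamma\in\cK_M$ which is stable for $\cH_\gamma$ is a ground state. In particular, every local minimizer of $\cE$ on $\cK_M$ is a global minimizer on $\cK$.
\end{theorem}
\begin{proof}
For $\cH=\cH_\gamma$ and a ground state $\gamma^*$, the difference of the two sides of~\eqref{eq:monotone} is $D(\rho_\gamma-\rho_{\gamma^*},\rho_\gamma-\rho_{\gamma^*})\ge0$. Apply Proposition~\ref{prop:compare} and Lemma~\ref{lem:stable}.
\end{proof}

%=====================================================================
\section{Energy-Adaptive Method on an Enlarged Stiefel Manifold}\label{sect:method}
From now on in this section, let $M>N$. To let the occupations vary, we append $M$ scalar components to each orbital. Set $\hat V=V\times\R^M$ and $\hat H=H\times\R^M$. We regard $M$-tuples as linear maps on $\R^M$, so that $\Phi^T\Psi$ is the matrix of inner products. A frame $\Phi=(\phi,c)\in\St(M,\hat V)$ satisfies $\phi^T\phi+c^Tc=I$. Hence, $\gamma=\phi\phi^T$ lies between $0$ and $1$, and it belongs to $\cK_M$ if its trace is $N$. It depends only on the subspace $S$ spanned by $\Phi$, and we also denote it by $\gamma_S$.

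Let $\cA_\rho=-\frac12\Delta+\Vion+w*\rho+\sigma$. We fix a shift $\sigma\ge\max\{1,512N^2C_w^2\}$ such that
\begin{equation}\label{eq:coercive}
  \|v\|_a^2:=\langle\cA_\rho v,v\rangle\ge\tfrac14\|\nabla v\|^2+\tfrac\sigma2\|v\|^2
  \qquad\text{whenever }\|\rho\|_{L^1}\le M .
\end{equation}
The shift can be chosen independently of the subspace $V$ and of the initial guess. From \eqref{eq:hardy} and~\eqref{eq:coercive}, we obtain
\begin{equation}\label{eq:small}
  D(u\cdot v,u\cdot v)\le\frac{\|u\|^2\|v\|_a^2}{8N},\qquad
  \|(w*\rho')\cA_\rho^{-1}\|_{H\to H}\le\frac{\|\rho'\|_{L^1}}{8N}.
\end{equation}
For $t>0$, let $\hat\cA=\cA_\rho\oplus tI$, where $\rho$ is the density of the current frame. We write $a$ for the bilinear form of $\hat\cA$ and extend $\|\cdot\|_a$ accordingly. The Lagrangian
\[
  \cL(S,t)=\cE(\gamma_S)-(t-\sigma)(\tr\gamma_S-N)
\]
has derivative $2a(\Phi,\zeta)$ along a tangent vector $\zeta$ of $\St(M,\hat V)$. The energy-adaptive step of~\cite{AltPS22} for $\frac12\cL(\cdot,t)$, with step size one and the polar retraction, reads
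\begin{equation}\label{eq:step}
  \Psi=\hat\cA^{-1}\Phi\,(\Phi^T\hat\cA^{-1}\Phi)^{-1},\qquad\Phi^+=\Psi\,(\Psi^T\Psi)^{-1/2}.
\end{equation}
We choose $t$ in each step such that the number of electrons is conserved. This gives the following method.
\begin{enumerate}
\item Take $Y\in H^M$ with linearly independent components. Scale it such that $\tr\big(Y^TY(I+Y^TY)^{-1}\big)=N$, and set $\Phi^{(0)}=(Y,I)(I+Y^TY)^{-1/2}$.
\item Given $\Phi^{(n)}=(\phi,c)$ with density $\rho$, solve $\cA_\rho\psi=\phi$. Determine $t=t_n>0$ from the scalar equation $\tr\big(t^2\psi^T\psi\,(t^2\psi^T\psi+c^Tc)^{-1}\big)=N$.
\item Define $\Phi^{(n+1)}$ by~\eqref{eq:step}, where $\hat\cA^{-1}\Phi^{(n)}=(\psi,c/t_n)$, and return to (2).
\end{enumerate}
If $\Phi^{(n)}$ spans the graph $\{(Ye,e):e\in\R^M\}$ of $Y$, then $\Phi^{(n+1)}$ spans the graph of $t_n\cA_\rho^{-1}Y$. The trace in (2) thus increases strictly from $0$ to $M$ as a function of $t$, and $t_n$ is well defined. For $t<\sigma/2$, the operator $t\cA_\rho^{-1}$ is a strict contraction and lowers all singular values of $Y$. Hence,
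\begin{equation}\label{eq:tlower}
  t_n\ge\sigma/2 .
\end{equation}
Let $S_n$ and $\gamma^{(n)}$ denote the subspace and the density matrix of $\Phi^{(n)}$. We say that a property holds for {\em almost every} $Y$ if the exceptions lie in a null set for each Gaussian measure on $H^M$ with full support. In a Galerkin space, this means Lebesgue almost everywhere.

\begin{theorem}\label{th:conv}
The method has the following properties.
\begin{itemize}
\item[(i)] For every $Y$ as in \textup{(1)}, the energies $\cE(\gamma^{(n)})$, $n\ge1$, are non-increasing, and $\Phi^{(n)}$ converges in $\hat V^M$.
\item[(ii)] Under Assumption~\ref{ass:M}, the limit of $\gamma^{(n)}$ is a ground state for almost every $Y$.
\item[(iii)] If $g>0$ and the limit is the ground state $\gamma^*$, then
\[
  \limsup_{n\to\infty}\|\gamma^{(n)}-\gamma^*\|_1^{1/n}\le\max\Big\{\frac14,\ 1-\frac{g}{\eps_{N+1}^*+\sigma}\Big\}.
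\]
\end{itemize}
\end{theorem}
The rest of this section contains the proof.

\subsection{Energy decay}
The search direction $\eta=\Psi-\Phi$ is $\hat H$-orthogonal to $S$, and the components of $\hat\cA\Psi$ lie in $S$. Therefore,
\begin{equation}\label{eq:gradient}
  a(\Psi,\zeta)=0,\qquad a(\eta,\zeta)=-\tfrac12\rmD_S\cL(S,t)[\zeta]
  \qquad\text{for all }\zeta\in(S^\perp\cap\hat V)^M .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\delta_n=\|\Phi^{(n+1)}-\Phi^{(n)}\|_{\hat V}$. Then $\cE(\gamma^{(n)})-\cE(\gamma^{(n+1)})\ge\delta_n^2/16$ for $n\ge1$.
\end{lemma}
\begin{proof}
By~\eqref{eq:gradient}, $\|\Phi\|_a^2=\|\Psi\|_a^2+\|\eta\|_a^2$. Further, $\Phi^+=\Psi B$ with $B=(I+\eta^T\eta)^{-1/2}$, and $I-B^2\ge(I-B)^2$. It follows that
\[
  \|\Phi\|_a^2-\|\Phi^+\|_a^2\ge\|\eta\|_a^2+\|\Psi-\Phi^+\|_a^2\ge\tfrac12\|\Phi^+-\Phi\|_a^2 .
\]
The left-hand side equals $\tr(\cH_\gamma(\gamma-\gamma^+))$, since both density matrices have trace $N$. The density changes by $(\phi^++\phi)\cdot(\phi^+-\phi)$, where $\|\phi^++\phi\|^2\le4N$. By~\eqref{eq:small}, the last term in~\eqref{eq:taylor} is at most $\frac14\|\Phi^+-\Phi\|_a^2$. We conclude with \eqref{eq:coercive} and~\eqref{eq:tlower}.
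\end{proof}
Consequently, $\delta_n\to0$, and the frames $\Phi^{(n)}$, $n\ge1$, are bounded in $\hat V^M$ and precompact in $\hat H^M$.

\subsection{The iteration on subspaces}\label{sect:subspaces}
Near a given $M$-dimensional subspace $S_\infty\subset\hat V$, we represent subspaces of $\hat H$ as graphs of linear maps $Z\colon S_\infty\to S_\infty^\perp$. Let $|Z|$ and $|Z|_V$ be the Hilbert-Schmidt norms with values in $\hat H$ and $\hat V$. Neighborhoods refer to $|\cdot|$ unless stated otherwise. The step~\eqref{eq:step} maps $S$ to $F_t(S)=\hat\cA^{-1}S$. By~\eqref{eq:hardy}, $\cA_\rho^{-1}\colon H\to V$ depends analytically on $\rho\in L^1$. Hence, $(S,t)\mapsto F_t(S)$ is analytic from subspaces of $\hat H$ to subspaces of $\hat V$.

Let $\cC=\{S:\tr\gamma_S=N\}$. We call $S\in\cC$ {\em singular} if $\gamma_S$ is a projector, and {\em regular} otherwise. All iterates are regular, but their limit may be singular. Diagonalizing $\phi^T\phi$ gives a frame
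\begin{equation}\label{eq:natural}
  \Phi_i=\big(\sqrt{f_i}\,v_i,\ \sqrt{1-f_i}\,e_i\big),\qquad i=1,\dots,M,
\end{equation}
with orthonormal $v_i$ for $f_i>0$ and orthonormal $e_i$ for $f_i<1$.

Dividing the scalar components by $t$ replaces each occupation $f$ by $t^2f/(1-f+t^2f)$. At a regular point, this {\em rescaling} changes the trace at a positive rate, so $\cC$ is an analytic hypersurface there. Moreover, $F_t(S)$ is a rescaling of $F_1(S)$, and $F_1$ preserves the numbers of occupations equal to $0$ and to $1$. For regular $S$, we have $\#\{f_i=1\}<N<\#\{f_i>0\}$. Thus, there is a unique $t(S)$ with $F(S):=F_{t(S)}(S)\in\cC$, and $t(S)$ is analytic by the implicit function theorem.

A singular point has the form $S_\infty=P\times R$ with $P\subset H$, $R\subset\R^M$, and $\dim P=N$. Here, $Z$ consists of four blocks
\[
  x\colon P\to P^\perp,\qquad z\colon R\to R^\perp,\qquad
  h\colon P\to R^\perp,\qquad b\colon R\to P^\perp,
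\]
with complements taken in $H$ and $\R^M$. The blocks $h$ and $b$ describe holes in $P$ and particles outside $P$. Changing the sign of the scalar components replaces $y=(h,b)$ by $-y$ and leaves $\gamma_S$ unchanged. For $y=0$, $\gamma_S$ is the projector $\gamma_0(x)$ onto the graph of $x$. Expanding the projector onto the graph of $Z$, we obtain
\begin{equation}\label{eq:expand}
  \gamma_S=\gamma_0(x)+r_1(x,z,y),\qquad
  \tr\gamma_S-N=|b|^2-|h|^2+r_2(x,z,y).
\end{equation}
Both remainders are analytic ($r_1$ in trace norm), even in $y$, and zero for $y=0$, and $r_2=O(|Z|^3)$. In particular,
\begin{equation}\label{eq:balance}
  \tfrac12|h|\le|b|\le2|h|\qquad\text{on $\cC$ near $S_\infty$.}
\end{equation}
Let $T_{ij}$ be the blocks of $\cA_\rho^{-1}$ with respect to $P\oplus P^\perp$. For small $x$, the matrix $J=T_{11}+T_{12}x$ is invertible. Applying $\hat\cA^{-1}$ to the graph of $Z$ shows that $F_t(S)$ has the blocks
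\begin{equation}\label{eq:blocks}
\begin{aligned}
  x^+&=(T_{21}+T_{22}x)J^{-1}, &\qquad h^+&=t^{-1}hJ^{-1},\\
  z^+&=z-hJ^{-1}T_{12}b, & b^+&=t\,(T_{22}-x^+T_{12})\,b .
\end{aligned}
\end{equation}
The last formula can also be written as
\begin{equation}\label{eq:bplus}
  \cA_\rho b^+=t\,\big(b-(I+x)J^{-1}T_{12}b\big).
\end{equation}

\subsection{Convergence of the iterates}
We have no a priori upper bound for $t_n$ near singular points. The following lemma makes such a bound unnecessary.

\begin{lemma}\label{lem:tbar}
Let $S_\infty$ be a cluster point of $S_n$. There are $\bar t\ge\sigma/2$ and $C>0$ such that $\tilde t_n=\min\{t_n,\bar t\}$ satisfies
\[
  \big|Z(F_{\tilde t_n}(S_n))-Z(S_n)\big|_V\le C\delta_n
\]
whenever $n$ is large and $S_n$ is close to $S_\infty$.
\end{lemma}
\begin{proof}
Since the frames are bounded in $\hat V^M$, we have $S_\infty\subset\hat V$ and $|Z(S_{n+1})-Z(S_n)|_V\le C\delta_n$. This settles the case $t_n\le\bar t$. If $S_\infty$ is regular, then $t(S)$ is locally bounded, and no other case occurs for large $\bar t$.

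Let $S_\infty$ be singular. Choose $\bar t\ge2\|J^{-1}\|$ on a neighborhood, and let $t_n>\bar t$. For the step from $S_n$ to $S_{n+1}$, \eqref{eq:blocks} gives $|h^+|\le|h|/2$, and thus $|h|\le C\delta_n$. Testing \eqref{eq:bplus} with $b^+$ and using \eqref{eq:balance} for both iterates, we find
\[
  |b^+|_V^2\le Ct_n|b|\,|b^+|\le Ct_n|h|\,|h^+|\le C|h|^2 .
\]
Hence, $|b^+|_V$ and $|b|_V$ are $O(\delta_n)$ as well. The blocks of $F_{\bar t}(S_n)$ are $x^+$, $z^+$, $hJ^{-1}/\bar t$, and $(\bar t/t_n)b^+$, which proves the claim.
\end{proof}

We use the {\L}ojasiewicz-Simon inequality in the following form, see~\cite{FeeM20}. Let a real analytic function $f$ on an open subset of a Hilbert space have a Hessian that is Fredholm of index zero at a critical point $x_0$. Then $|f(x)-f(x_0)|^\vartheta\le C\|\rmD f(x)\|$ near $x_0$ for some $\vartheta\in[\frac12,1)$. Near a non-critical point, the inequality is trivial. The passage to finite length below is the standard one, cf.~\cite{AbsMA05}.

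\begin{proof}[Proof of Theorem~\ref{th:conv}\,(i)]
Choose a subsequence with $S_n\to S_\infty$ and $\tilde t_n\to t$. Along it, $F_{\tilde t_n}(S_n)\to F_t(S_\infty)$ as subspaces of $\hat V$. By Lemma~\ref{lem:tbar}, $F_t(S_\infty)=S_\infty$, and the subsequence converges in $|\cdot|_V$. In particular, $e_n:=\cE(\gamma^{(n)})-\cE(\gamma_{S_\infty})$ decreases to zero.

The function $\cL$ is analytic in $(Z,t)$ with respect to $|\cdot|_V$. Its Hessian at $Z=0$ is a compact perturbation of a coercive form, and hence Fredholm of index zero. The value $\cL(S_\infty,t)$ does not depend on $t$. By compactness, the {\L}ojasiewicz-Simon inequality holds with common constants near $\{S_\infty\}\times[\sigma/2,\bar t\,]$. On $\cC$, we have $\cL=\cE$ and $\partial_t\cL=0$. Thus, \eqref{eq:gradient} and Lemma~\ref{lem:tbar} give
\[
  e_n^\vartheta\le C\,\|\rmD_S\cL(S_n,\tilde t_n)\|\le C\delta_n
\]
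if $n$ is large and $|Z(S_n)|_V$ is small. With Lemma~\ref{lem:decay} and the concavity of $e\mapsto e^{1-\vartheta}$, this yields
\[
  \delta_n\le C\big(e_n^{1-\vartheta}-e_{n+1}^{1-\vartheta}\big).
\]
Summation from a sufficiently late member of the subsequence shows inductively that the iterates stay in the neighborhood and that $\sum_n\delta_n<\infty$.
\end{proof}
The proof also shows that the limit is a {\em fixed point}, by which we mean a subspace $S_\infty\in\cC$ with $F_t(S_\infty)=S_\infty$ for some $t>0$.

\subsection{Linearization at fixed points}
At regular fixed points, the landscape theorem yields an expanding direction.

\begin{lemma}\label{lem:regular}
Let Assumption~\ref{ass:M} hold, and let $S_\infty$ be a regular fixed point whose density matrix $\gamma$ is not a ground state. Then the derivative $\Lambda$ of $F\colon\cC\to\cC$ at $S_\infty$ is compact and has an eigenvalue greater than one.
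\end{lemma}
\begin{proof}
Put $t=t(S_\infty)$ and $\mu=t-\sigma$. The subspace $S_\infty$ is invariant under $\hat\cA$, and eigenvectors with an eigenvalue other than $t$ have no scalar components. The frame~\eqref{eq:natural} can therefore be chosen with $\hat\cA\Phi_i=\lambda_i\Phi_i$, where $\lambda_i=t$ if $f_i<1$. For $f_i>0$, we have $\cH_\gamma v_i=\eps_iv_i$ with $\eps_i=\lambda_i-\sigma$.

Let $\xi\in(S_\infty^\perp\cap\hat V)^M$, and let $\xi'$ be its part in $V^M$. The direction $\xi$ is tangent to $\cC$ if $(\phi,\xi')=0$. By~\eqref{eq:taylor}, the coefficient of $s^2$ in $\cL(\operatorname{span}(\Phi+s\xi),t)$ is
\[
  \cQ(\xi,\xi)=\sum_{i=1}^M\big(\|\xi_i\|_a^2-\lambda_i\|\xi_i\|^2\big)+2D(\phi\cdot\xi',\phi\cdot\xi').
\]
Suppose that $\cQ\ge0$ on tangent directions. We test with directions that have only one non-zero component $\xi_i$. If $f_i=1$, the square matrix $c$ is singular, and we can take $\xi_i=(0,e)$ with a unit vector $e$ orthogonal to its range. This gives $\eps_i\le\mu$, and hence (S1). Next, take $\xi_i=(u,0)$ with $u$ as in (S2). This gives $\eps\ge\mu$ if $f_i=0$, and $\eps_i-\eps\le2f_iD(uv_i,uv_i)$ otherwise. So $\gamma$ is stable, which contradicts Theorem~\ref{th:landscape}. Thus, $\cQ(\xi,\xi)<0$ for some tangent $\xi$.

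Now differentiate the second identity in~\eqref{eq:gradient} along $\cC$ at $S_\infty$, where $\eta=0$. The variation of $t$ does not contribute for tangent $\zeta$, and we obtain
\[
  a(\Lambda\xi,\zeta)=a(\xi,\zeta)-\cQ(\xi,\zeta)\qquad\text{for tangent }\xi,\zeta .
\]
Since $\Lambda$ is bounded from $|\cdot|$ to $|\cdot|_V$, it is compact for both norms. It is self-adjoint with respect to $a$ and has a Rayleigh quotient greater than one.
\end{proof}

At a singular fixed point, $\cC$ is not a manifold, and $t(S)$ has no continuous extension in general. However, $t$ cancels from the evolution~\eqref{eq:blocks} of $x$, $z$, and the tensor product
\[
  \omega=h\otimes b .
\]
In these variables, the iteration has a linearization. Let $\cA$ be the operator $\cA_\rho$ at the fixed point, and let $v_1,\dots,v_N$ be an orthonormal eigenbasis of $P$ with eigenvalues $\lambda_i$. Define the compact operators
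\begin{align*}
  (\Lambda_xx)v_i&=\cA^{-1}(1-\gamma_{S_\infty})\Big(\lambda_i\,xv_i-2\big(w*\textstyle\sum_jv_j\,(xv_j)\big)v_i\Big),\\
  \Lambda_\omega(h\otimes b)&=(h\,\cA|_P)\otimes(\cA^{-1}b).
\end{align*}
The eigenvalues of $\Lambda_\omega$ are the quotients of an eigenvalue of $\cA$ on $P$ and one on $P^\perp$. Below, $[\,\cdot\,]$ denotes the difference of a quantity at two regular points of $\cC$ in a neighborhood of $S_\infty$, and $o(1)$ tends to zero as the neighborhood shrinks.

\begin{lemma}\label{lem:singular}
Near a singular fixed point, the map $F$ satisfies
\begin{align*}
  \big|[x^+]-\Lambda_x[x]\big|+\big|[z^+]-[z]\big|&\le o(1)\big(|[x]|+|[z]|\big)+C|[\omega]|,\\
  \big|[\omega^+]-\Lambda_\omega[\omega]\big|&\le o(1)\big(|[x]|+|[z]|+|[\omega]|\big).
\end{align*}
Moreover, $|x^+-\Lambda_xx|\le o(1)|x|+C|\omega|$ and $|\omega^+-\Lambda_\omega\omega|\le o(1)|\omega|$.
\end{lemma}
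\begin{proof}
See Appendix~\ref{app:singular}.
\end{proof}

\subsection{Convergence to the ground state}
We now adapt the stable-manifold approach to saddle avoidance, cf.~\cite{LeeSJR16}. Our iteration is neither a diffeomorphism nor smooth at all limits, so we argue directly with cones. An {\em orbit} is a sequence $S_n$ generated by the method.

\begin{lemma}\label{lem:cone}
Let Assumption~\ref{ass:M} hold, and let $S_\infty$ be a fixed point whose density matrix is not a ground state. There are an open neighborhood $U\subset\cC$ of $S_\infty$ and a bounded $C^1$-map $\chi=(\chi_u,\chi_c)$ from the regular points of $U$ to a Banach space $E_u\oplus E_c$ with the following properties.
\begin{itemize}
\item[(a)] If two orbits stay in $U$ from index $n$ on, then $\|[\chi_u]\|\le\|[\chi_c]\|$ at index $n$.
\item[(b)] If an orbit eventually stays in $U$, there are arbitrarily large $n$ and tangent vectors $\xi$ of $\cC$ at $S_n$ with $\|\rmD\chi_u\,\xi\|>\|\rmD\chi_c\,\xi\|$.
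\end{itemize}
\end{lemma}
\begin{proof}
In the regular case, let $\Lambda$ be as in Lemma~\ref{lem:regular}. In the singular case, let $\Lambda=\operatorname{diag}(\Lambda_x,I,\Lambda_\omega)$. Since $\gamma_{S_\infty}$ is not an Aufbau state, the lowest eigenvalue $\lambda_-$ of $\cA$ on $P^\perp$ is then smaller than some eigenvalue on $P$. In both cases, $\Lambda$ is compact and has an eigenvalue greater than one.

Let $E_u$ and $E_c$ be the spectral subspaces for moduli greater than one and at most one. Choose equivalent norms on them and $1\le\beta_c<\beta_u$ such that $\Lambda$ expands by at least $\beta_u$ on $E_u$ and has norm at most $\beta_c$ on $E_c$. On the sum, we use the maximum norm. Put $\iota=(\beta_u-\beta_c)/3$. We can arrange that
\begin{equation}\label{eq:lip}
  \big\|[\chi\circ F]-\Lambda[\chi]\big\|\le\iota\,\|[\chi]\|
\end{equation}
for points which lie in $U$ together with their images. In the regular case, take a chart $\chi$ of $\cC$ over its tangent space and a small $U$. In the singular case, take $\chi=(x,z,W\omega)$. By Lemma~\ref{lem:singular}, \eqref{eq:lip} holds if first the weight $W$ is large and then $U$ is small.

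If $\|[\chi_u]\|>\|[\chi_c]\|$, then \eqref{eq:lip} shows that this inequality persists and that $\|[\chi_u]\|$ grows by a factor of at least $\beta_u-\iota>1$ in each step. Since $\chi$ is bounded, (a) follows.

Property (b) is clear for a chart. In the singular case, let $u\in P^\perp$ be an eigenfunction for $\lambda_-$ and let $0\ne e\in R$. Vary $b$ in the direction $b_0=u\otimes e$, and add the infinitesimal rescaling that makes the variation tangent to $\cC$. Rescaling does not change $\chi$, so $\rmD\chi\,\xi=(0,0,Wh\otimes b_0)$. Let $P_+$ and $P_-$ be the spectral projectors of $\cA|_P$ for eigenvalues greater than $\lambda_-$ and at most $\lambda_-$. The parts of $h\otimes b_0$ in $E_u$ and $E_c$ are $(hP_+)\otimes b_0$ and $(hP_-)\otimes b_0$. It remains to show that $|h_nP_+|>K|h_nP_-|$ for infinitely many $n$, where $K$ accounts for the equivalence of norms.

Let $\lambda_+>\lambda_-$ be the smallest eigenvalue belonging to $P_+$. Shrink $U$ such that $\|J^{-1}-\cA|_P\|\le\iota'$ with $(K+4)\iota'<\lambda_+-\lambda_-$. If the orbit stays in $U$ from index $m$ on, $h_n$ is a positive multiple of $\tilde h_n=h_mJ_m^{-1}\cdots J_{n-1}^{-1}$. The square matrix $h_m$ is invertible, because $S_m$ is a graph over $\R^M$ and thus meets $H$ only in zero. Some non-zero combination $\ell$ of its rows therefore satisfies $\ell P_-=0$. Right multiplication by $J^{-1}$ preserves the cone $|\ell P_-|\le|\ell P_+|$, and in this cone it multiplies $|\ell P_+|$ by at least $\lambda_+-2\iota'$. Hence, $|\tilde h_n|\ge c\,(\lambda_+-2\iota')^n$ with $c>0$. If $|h_nP_+|\le K|h_nP_-|$ held for all large $n$, the recursion would instead give $|\tilde h_n|\le C(\lambda_-+(K+1)\iota')^n$. This is a contradiction.
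\end{proof}

To transport the directions in (b) back to the initial guess, let $\mathcal Y\subset H^M$ be the open set of tuples with linearly independent components. Its complement is the zero set of the Gram determinant and is a Gaussian null set. For $Y\in\mathcal Y$, let $S(Y)\in\cC$ be the graph of the multiple of $Y$ chosen in step (1), and let $\rho(Y)$ be its density. The map $Y\mapsto S(Y)$ is a submersion, and
\[
  S_n=S(\Gamma^n(Y))\qquad\text{with}\qquad\Gamma(Y)=\cA_{\rho(Y)}^{-1}Y .
\]

\begin{lemma}\label{lem:dense}
For every $Y\in\mathcal Y$, the derivative $\rmD\Gamma(Y)$ has dense range in $H^M$.
\end{lemma}
\begin{proof}
By homogeneity, we may assume that $Y$ is scaled as in (1). We have $\rmD\Gamma(Y)=\cA_\rho^{-1}(I-B_1B_2)$, where $B_2\xi=(w*\rmD\rho(Y)\xi)\cA_\rho^{-1}$ is a bounded operator on $H$ and $B_1K=KY$. Since $\gamma=1-(1+YY^T)^{-1}$, the variation $KY$ changes $\gamma$ at the rate
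\[
  \dot\gamma=(1-\gamma)(K+\lambda)\gamma+\gamma(K^T+\lambda)(1-\gamma),\qquad
  \lambda=-\frac{\tr(K\gamma(1-\gamma))}{\tr(\gamma(1-\gamma))}.
\]
Here, $\lambda$ accounts for the scaling and satisfies $|\lambda|\le\|K\|$. Thus, $\|\dot\gamma\|_1\le4N\|K\|$, and \eqref{eq:small} gives $\|B_2B_1\|\le\frac12$. So $I-B_2B_1$ is invertible, and hence also $I-B_1B_2$. Finally, $\cA_\rho^{-1}$ has dense range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}\,(ii)]
By separability, countably many of the neighborhoods in Lemma~\ref{lem:cone} cover all fixed points that do not give ground states. By (i), it suffices to show that each Borel set
\[
  \mathcal N=\{Y\in\mathcal Y:\ S_n\in U\text{ for all }n\ge m\}
\]
is null. Let $Y\in\mathcal N$ and choose $n\ge m$ as in (b). The map $\Theta=\chi\circ S\circ\Gamma^n$ is $C^1$ near $Y$. By Lemma~\ref{lem:dense}, the open set of directions $\xi\in H^M$ with
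\[
  \|\rmD\Theta_u(Y)\xi\|>\|\rmD\Theta_c(Y)\xi\|
\]
is not empty. It contains an element $\xi$ of the Cameron-Martin space of the Gaussian measure, since this space is dense.

By continuity of $\rmD\Theta$, there is a ball $\mathcal B$ around $Y$ such that any two distinct points of $\mathcal B$ on a line parallel to $\xi$ satisfy $\|[\Theta_u]\|>\|[\Theta_c]\|$. By (a), at most one of them belongs to $\mathcal N$. The translates $(\mathcal N\cap\mathcal B)+s\xi$, $s\in\R$, are therefore pairwise disjoint. If $\mathcal N\cap\mathcal B$ had positive measure, so would all these translates by the Cameron-Martin theorem, which is impossible. Countably many such balls cover $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}\,(iii)]
The limit is a singular fixed point. The spectral radius of $\Lambda_\omega$ is $q=(\eps_N^*+\sigma)/(\eps_{N+1}^*+\sigma)$. The operator $\Lambda_x$ takes values in $V$ and is self-adjoint with respect to $a$. With $\xi_i=xv_i$, we have
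\[
  a(\Lambda_xx,x)=\sum_{i=1}^N\lambda_i\|\xi_i\|^2-2D(v\cdot\xi,v\cdot\xi).
\]
By~\eqref{eq:small}, its spectrum lies in $[-\frac14,q]$. The last two estimates of Lemma~\ref{lem:singular} now give the claimed rate, first for $\omega_n$ and then for $x_n$. Finally, $\|\gamma^{(n)}-\gamma^*\|_1\le C(|x_n|+|\omega_n|)$ by \eqref{eq:expand} and~\eqref{eq:balance}.
\end{proof}

%=====================================================================
\section{Examples}\label{sect:examples}
The first example shows why additional orbitals are needed and why their number must depend on the model. The second one adds a non-convex exchange term to the energy.

\subsection{Electron gas on a torus}
\begin{proposition}
For every integer $j\ge0$, there is a periodic model with $V=H^1(\Omega)$, $\Vion=0$, and a positive gap such that $\cE$ has a non-global local minimizer on $\cK_{N+2j}$. For $j=0$, one has $N=3$ and the minimizer is strict.
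\end{proposition}
\begin{proof}
Let $k^2=5^j$ and $\ell^2=k^2-2g$ with $0<g\le\frac14$. Take the torus with dual lattice $\Z\times2\Z\times\ell\Z$, and split this lattice into
\[
  I=\{q:q_3=0,\,|q|<k\},\qquad\Sigma=\{q:q_3=0,\,|q|=k\},\qquad U=\{\pm(0,0,\ell)\},
\]
and the remaining set $O$, on which $|q|^2\ge k^2+\frac12$. The number $5^j$ has $4(j+1)$ representations as a sum of two squares, and the second entry is even in half of them. Hence, $m:=\#\Sigma=2j+2$. Put $N=\#I+2$ and $M=\#I+m=N+2j$. In terms of the projectors onto the corresponding planewaves, define
\[
  \gamma^*=\Pi_I+\Pi_U,\qquad\gamma^\circ=\Pi_I+\tfrac2m\Pi_\Sigma .
\]
Both operators are real and have constant density, so their Hamiltonian is $-\frac12\Delta$. Thus, $\gamma^*$ is the ground state, its gap is $g$, and $\cE(\gamma^\circ)=\cE(\gamma^*)+2g$.

Let $\gamma\in\cK_M$ be close to $\gamma^\circ$, with planewave entries $\gamma_{q,q'}$. Then
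\begin{equation}\label{eq:gas}
  \cE(\gamma)-\cE(\gamma^\circ)=e+d-g\tr\gamma_{UU},
\end{equation}
where $d=\frac12D(\rho_\gamma,\rho_\gamma)$ and
\[
  e=\tfrac12\sum_{q\in I}(k^2-|q|^2)(1-\gamma_{q,q})+\tfrac12\sum_{q\in O}(|q|^2-k^2)\gamma_{q,q}\ge0 .
\]
We claim that $\tr\gamma_{UU}\le C(e+d)$ with $C$ independent of $g$. Let $G=I\cup\Sigma$. The block $\gamma_{GG}$ has size $M$ and is at least $1/m$. The rank constraint gives $\gamma_{UU}=\gamma_{UG}\gamma_{GG}^{-1}\gamma_{GU}$, so it suffices to bound the entries of $\gamma_{UG}$.

Since $0\le\gamma\le1$, each off-diagonal entry with an index in $I\cup O$ has modulus at most $2\sqrt e$. Now let $p\in U$ and $q\in\Sigma$. Up to normalization, the Fourier coefficient of $\rho_\gamma$ at $p-q$ is $\sum_{q'}\gamma_{q'+p-q,q'}$, and it has modulus at most $C\sqrt d$. Exactly two terms have both indices in $U\cup\Sigma$, namely $\gamma_{p,q}$ and $\gamma_{-q,-p}$. They are equal because $\gamma$ is real and self-adjoint. The terms with both indices in $O$ contribute at most $\tr\gamma_{OO}\le\min\{4e,N\}\le2\sqrt{Ne}$. The number of remaining terms is bounded independently of $g$. Hence, $|\gamma_{p,q}|^2\le C(e+d)$, which proves the claim.

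For small $g$, the right-hand side of~\eqref{eq:gas} is therefore at least $\frac12(e+d)$. If it vanishes, the range of $\gamma$ lies in that of $\Pi_G$. For $j=0$, this forces $\gamma=\gamma^\circ$.
\end{proof}

\subsection{Kohn-Sham model with local exchange}\label{sect:KS}
In the Dirichlet setting, consider for $c_{\mathrm x}>0$
\[
  \cE^{\mathrm x}(\gamma)=\cE(\gamma)-c_{\mathrm x}\int_\Omega\rho_\gamma^{4/3}\dd r,\qquad
  \cH^{\mathrm x}_\gamma=\cH_\gamma-\tfrac43c_{\mathrm x}\rho_\gamma^{1/3}.
\]
Additional orbitals always remove the local minimizers with a wrong occupation. They remove all spurious ones under a condition that does not involve the size of the system.

\begin{theorem}\label{th:KS}
\textup{(i)} There is $M_0$ such that for $M\ge M_0$, every local minimizer $\gamma$ of $\cE^{\mathrm x}$ on $\cK_M$ is an Aufbau state for $\cH_\gamma^{\mathrm x}$. The number $M_0$ depends on $V$ only through an upper bound for the $N$th eigenvalue of $-\Delta$ on $V$.

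\textup{(ii)} Let $\gamma^*$ be an Aufbau state for $\cH^*=\cH^{\mathrm x}_{\gamma^*}$ with bounded density $\rho^*$ and gap $g>0$. Let $\mu^*$ be the midpoint of the gap, let \eqref{eq:pF} hold, and assume that
\[
  \theta:=\frac{16c_{\mathrm x}}{3g}\Big(\|\rho^*\|_{L^\infty}^{1/3}+\Big(p_F^2+\frac g{2\alpha}\Big)^{1/2}\Big)<1,\qquad
  \sum_{j=N+1}^M(\eps_j^*-\mu^*)>\frac{p_F}{1-\theta}+\frac4{(1-\theta)^2\alpha}.
\]
Then $\gamma^*$ minimizes $\cE^{\mathrm x}$ on $\cK$ and is the only local minimizer on $\cK_M$.
\end{theorem}
\begin{proof}
The exchange energy is concave and lies below its tangent at $\rho_\gamma$. A local minimizer $\gamma$ of $\cE^{\mathrm x}$ is thus a local minimizer of the reduced Hartree-Fock energy with the fixed potential $\Vion-\frac43c_{\mathrm x}\rho_\gamma^{1/3}$. In particular, it is stable for $\cH_\gamma^{\mathrm x}$.

(i) By $\|\rho_\gamma^{1/3}\|_{L^3}=N^{1/3}$ and~\eqref{eq:hardy}, the ground-state Hamiltonian of this auxiliary model lies between $-\frac14\Delta-C$ and $-\Delta+C$, with $C$ independent of $\gamma$, $M$, and $V$. Let $\nu_j$ be the eigenvalues of $-\Delta$ on $V$, and use the $N$th eigenvalue of that Hamiltonian as the Fermi level. Then \eqref{eq:pF} holds with $\alpha=\frac14$ and $p_F^2=4\nu_N+8C$. The sum in~\eqref{eq:band} is at least $\frac14\nu_M-\nu_N-2C$, and $\nu_M$ is at least the $M$th Dirichlet eigenvalue of $\Omega$. So Theorem~\ref{th:landscape} applies for large $M$ and gives the claim.

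(ii) For $\gamma\in\cK$ with density $\rho$, set $e=\tr(\cH^*(\gamma-\gamma^*))$ and $Q=(\sqrt\gamma-\gamma^*)^2$. Then $0\le Q\le1$, and the triangle inequality for integral kernels gives $(\sqrt\rho-\sqrt{\rho^*})^2\le\rho_Q$. The diagonal block of $Q$ on $\ker\gamma^*$ is that of $\gamma$. On the range of $\gamma^*$, it is that of $(1-\sqrt\gamma)^2\le1-\gamma$. Hence, $\tr(|\cH^*-\mu^*|Q)\le e$, which implies
\[
  \tr Q\le\frac{2e}g,\qquad\tr(-\Delta Q)\le\frac{2e}g\Big(p_F^2+\frac g{2\alpha}\Big).
\]
For $s,s'\ge0$, we have $(s^{2/3}-s'^{2/3})(s^2-s'^2)\le2\max\{s,s'\}^{2/3}(s-s')^2$. We combine this with the Cauchy-Schwarz inequality and the Lieb-Thirring inequality $\int\rho_Q^{5/3}\le\tr(-\Delta Q)$ for $0\le Q\le1$, see~\cite{LieT75}. The result is
\[
  \tfrac43c_{\mathrm x}\int_\Omega\big(\rho^{1/3}-(\rho^*)^{1/3}\big)(\rho-\rho^*)\dd r
  \le\tfrac83c_{\mathrm x}\int_\Omega\big((\rho^*)^{1/3}\rho_Q+\rho_Q^{4/3}\big)\dd r\le\theta e .
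\]
Since $D$ is positive semidefinite, it follows that
\begin{equation}\label{eq:KSmono}
  \tr\big(\cH^{\mathrm x}_\gamma(\gamma-\gamma^*)\big)\ge(1-\theta)\,e\qquad\text{for all }\gamma\in\cK .
\end{equation}
Thus, $\cE^{\mathrm x}$ is non-decreasing along segments that start at $\gamma^*$, and $\gamma^*$ is a global minimizer. If $\gamma$ is a local minimizer on $\cK_M$, then \eqref{eq:KSmono} allows us to apply Proposition~\ref{prop:compare} with $(1-\theta)\cH^*$ in place of $\cH^*$. So $\gamma$ is an Aufbau state for $\cH_\gamma^{\mathrm x}$, and the left-hand side of~\eqref{eq:KSmono} is not positive. Hence, $e=0$, $Q=0$, and $\gamma=\gamma^*$.
\end{proof}

%=====================================================================
\section{Conclusion}
For the reduced Hartree-Fock model, spurious local minima are caused by the rank constraint, and a small relaxation of this constraint removes them. With the additional orbitals, the energy-adaptive method of~\cite{AltPS22} reaches a ground state from almost every initial guess, for any number of electrons and with or without a gap. This provides a counterpart for several electrons of the global convergence theorem in~\cite{HenP20}.

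Some questions remain open. Our sufficient shift grows with $N$, and we have no bound on the number of steps before the linear rate sets in. We do not know whether the order $\sqrt N$ for metals is optimal. For models with exchange, our results concern the landscape only, since the convergence proof uses the analyticity of the energy.

%=====================================================================
%=====================================================================
\appendix
\section{Proof of the Linearization at Singular Fixed Points}\label{app:singular}
We prove Lemma~\ref{lem:singular}. The main step is the estimate
\begin{equation}\label{eq:r1}
  \|[r_1]\|_1\le C|[\omega]|+o(1)\big(|[x]|+|[z]|\big)
\end{equation}
for the remainder in~\eqref{eq:expand}. Let $y=(h,b)$ and $\tilde y$ belong to the two points, and put $m=\max\{|y|,|\tilde y|\}$. Since $r_1$, $r_2$, and $\omega$ are even in $y$, we may assume that $|y-\tilde y|\le|y+\tilde y|$. Then $|y+\tilde y|\ge m$. The properties of the remainders and the mean value theorem give
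\begin{align}
  \|[r_1]\|_1&\le C\,m|[y]|+Cm^2\big(|[x]|+|[z]|\big),\label{eq:r1a}\\
  |[r_2]|&\le o(1)\,m|[y]|+Cm^2\big(|[x]|+|[z]|\big).\label{eq:r2a}
\end{align}
The tensor $[y\otimes y]$ is the symmetric part of $(y-\tilde y)\otimes(y+\tilde y)$. Hence,
\[
  m|[y]|\le\sqrt2\,\big|[y\otimes y]\big| .
\]
The blocks of $y\otimes y$ are $\omega$, its transpose, $h\otimes h$, and $b\otimes b$. At regular points, $\omega\ne0$ by~\eqref{eq:balance}. Regard $\omega$ as an operator of rank one, and let $d=|b|^2-|h|^2$. Then
\[
  h\otimes h=|h|^2\,\frac{\omega\omega^T}{|\omega|^2},\qquad
  |h|^2=\tfrac12\Big(\sqrt{d^2+4|\omega|^2}-d\Big).
\]
The second expression is Lipschitz continuous in $(d,\omega)$. The difference of $\omega\omega^T/|\omega|^2$ at the two points has norm at most $4|[\omega]|/|\omega|$, and $|h|^2\le2|\omega|$ by~\eqref{eq:balance}. Thus, $|[h\otimes h]|\le C(|[\omega]|+|[d]|)$. The same argument applies to $b\otimes b$. Since $d=-r_2$ on $\cC$, we obtain
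\[
  m|[y]|\le C\big(|[\omega]|+|[r_2]|\big).
\]
Inserting \eqref{eq:r2a}, absorbing its first term, and using \eqref{eq:r1a} proves~\eqref{eq:r1}. We also have $\|r_1\|_1\le C|y|^2\le C|\omega|$.

By~\eqref{eq:blocks}, the step has the form
\[
  x^+=f(x,\rho),\qquad z^+=z+L_1(x,\rho)\,\omega,\qquad\omega^+=L_2(x,\rho)\,\omega,
\]
where $f$ and the bounded operators $L_1$, $L_2$ are analytic in $x$ and $\rho\in L^1$. At the fixed point, $T_{12}=0$ and $T_{21}=0$, so $f=0$ and $L_2=\Lambda_\omega$. The density of $\gamma_0(x)$ has derivative $2\sum_jv_j\,(xv_j)$ at zero. By the resolvent identity, the derivative of $x\mapsto f(x,\rho_{\gamma_0(x)})$ at zero is therefore $\Lambda_x$. We now insert $\rho=\rho_{\gamma_0(x)}+\rho_{r_1}$. The mean value theorem, \eqref{eq:r1}, and $|\omega|=o(1)$ give the first two estimates of the lemma. The bound $\|r_1\|_1\le C|\omega|$ gives the last two.\hfill\qed

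\end{document}
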